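\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{quest}{Question}

\DeclareMathOperator{\dom}{dom}
\newcommand{\baire}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathbf N}
\newcommand{\eqR}{{=_{\mathcal P(\omega)}}}

\title{Intervals and the First-Order Theory of\\ Effectively Borel Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fokina, Friedman and T\"ornquist introduced the degrees of $\Delta^1_1$ equivalence relations under $\Delta^1_1$ reducibility. They embedded the $\Delta^1_1$ subsets of $\omega$ into each gap of the classical chain of equivalence relations up to $E_0$. We show that every nontrivial interval of these degrees is universal for $\Pi^1_1$ preorders, which is best possible. In particular the degrees are dense. We also show that the first-order theory of the degrees is recursively isomorphic to the $\omega$-jump of Kleene's $O$. The same is true of each gap in the classical chain, and of every nontrivial interval of relations with countably many classes. These results settle two of the three questions posed by Fokina, Friedman and T\"ornquist.
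\end{abstract}

\section{Introduction}

Let $E$ and $F$ be effectively Borel, that is $\Delta^1_1$, equivalence relations on the reals. We write $E\leq F$ if some $\Delta^1_1$ function $f$ satisfies $xEy\iff f(x)Ff(y)$, and we let $\HH$ be the resulting partial order of degrees. It contains the chain
\[
{=_1}<{=_2}<\cdots<{=_\omega}<\eqR<E_0,
\]
where $=_X$ is equality on $X$ and $E_0$ is equality modulo finite on $\mathcal P(\omega)$. We call this the \emph{classical chain}. By the dichotomies of Silver \cite{Si} and Harrington, Kechris and Louveau \cite{HKL}, it is an initial segment under Borel reducibility. Fokina, Friedman and T\"ornquist discovered that the situation in $\HH$ is very different.

\medskip
\noindent\textbf{The Fokina--Friedman--T\"ornquist Theorem} (\cite[Theorem A]{FFT}). \emph{The inclusion order on the $\Delta^1_1$ subsets of $\omega$ embeds into $\HH$ between any two consecutive members of the classical chain.}
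\medskip

They asked whether a degree other than $=_1$ can be comparable with all degrees, and how complicated the first-order theory of $\HH$ is \cite[Questions 2 and 3]{FFT}. In related work, Gregoriades \cite{Gr} found infinite chains and antichains of recursively presented Polish spaces under $\Delta^1_1$ embeddability.

Our first result removes all restrictions on the endpoints. It also identifies the preorders that can be embedded effectively. Throughout, $O$ is Kleene's $O$.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $E<F$ in $\HH$, and let $\preceq$ be a preorder on $\omega$. Then $\preceq$ is $\Pi^1_1$ if and only if there is a uniformly $\Delta^1_1$ sequence of equivalence relations $G_i$ with $E<G_i<F$ and}
\[
i\preceq j\iff G_i\leq G_j.
\]
\emph{The $G_i$ can be chosen so that $F$ reduces to each of them by a $\Delta^1_1(O)$ function.}
\medskip

Thus $\HH$ is dense, and every nontrivial interval contains a copy of each countable partial order inside a single Borel degree. The same method shows that only $=_1$ is comparable with all degrees.

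The proof in \cite{FFT} applies Barwise compactness to a theorem of Harrington on $\Pi^0_1$ singletons. We use the recursion theorem instead. A special case of our basic tool is:

\medskip
$(*)$ \emph{For each $\Pi^1_1$ preorder $\preceq$ on $\omega$ there are uniformly $\Pi^0_1$ sets of reals $B_i$ such that $i\preceq j$ if and only if some $\Delta^1_1$ function maps $B_i$ into $B_j$.}
\medskip

Embedding results alone do not determine the complexity of a theory: the generic countable partial order is universal and has a decidable theory. Our second result gives the exact complexity for $\HH$ and for all the intervals in the Fokina--Friedman--T\"ornquist Theorem.

\medskip
\noindent\textbf{Theorem B.} \emph{The first-order theory of each of the following partial orders is recursively isomorphic to $O^{(\omega)}$, the $\omega$-th Turing jump of $O$:}
\begin{enumerate}[(1)]
\item \emph{$\HH$;}
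\item \emph{$[E,F]$, whenever $E<F$ belong to the classical chain;}
\item \emph{$[E,F]$, whenever $E<F$ in $\HH$ and $F$ has countably many classes.}
\end{enumerate}

Theorem~\ref{upper} below covers further intervals. We do not know whether Theorem B holds for all nontrivial intervals.

Several of our methods come from the study of recursively enumerable (r.e.) structures. Theorem A is a higher analogue of the universality theorems of Montagna and Sorbi \cite{MS} and Andrews and Sorbi \cite{AS} for effectively inseparable Boolean algebras and lattices. Part (3) of Theorem B adapts the method of definable ideals of Harrington and Nies \cite{HN,Ni}, which Shavrukov \cite{Sh} applied to lattices of sentences. Parts (1) and (2) use comparison maps between coded models of arithmetic, as in \cite{NSS}.

\medskip
\noindent\textbf{Organization.} Notation and standard facts are collected in \S2. We prove a general form of $(*)$ in \S3 and deduce Theorem A in \S4. Part (3) of Theorem B is proved in \S5, and parts (1) and (2) in \S6.

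\section{Background}

We write Hyp for $\Delta^1_1$, and $x\leq_h z$ if $x$ is $\Delta^1_1(z)$. Countable disjoint unions and products of subsets of $\omega$ and $\baire=\omega^\omega$ are identified with subsets of $\baire$. A \emph{Hyp sequence} is a uniformly Hyp sequence. The first two facts can be found in \cite[Chapter 4]{Mo}.

\begin{fact}\label{basic}
The following statements hold, as do their relativizations.
\begin{enumerate}[\rm(1)]
\item The class $\Pi^1_1$ is closed under the quantifier $(\exists x\leq_h z)$.
\item (Selection) Suppose $R$ is $\Pi^1_1$, $D$ is Hyp, and for every $z\in D$ there is $x\leq_h z$ with $R(z,x)$. Then a Hyp function on $D$ chooses such an $x$.
\item The Hyp sets have a $\Pi^1_1$ set of numerical codes, with membership $\Delta^1_1$ uniformly in the code.
\item All elements of a countable Hyp set are Hyp. A nonempty Hyp set has an element recursive in $O$.
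\end{enumerate}
\end{fact}

\begin{fact}\label{order}
Every $\Pi^1_1$ set $Z\subseteq\omega$ has a well-ordering such that the set of predecessors of $n$ is Hyp, uniformly in $n\in Z$ and in an index for $Z$. If $Z$ is not Hyp, then each Hyp subset of $Z$ is contained in one of these sets of predecessors.
\end{fact}

To obtain this ordering, take a $\Pi^1_1$ norm and break ties by size. The words ``first'', ``earlier'' and ``precedes'' will refer to it.

\begin{fact}[see \cite{HKL}]\label{sep}
Let $E$ be a Hyp equivalence relation. If no element of the $\Sigma^1_1$ set $X$ is $E$-equivalent to an element of the $\Sigma^1_1$ set $Y$, then an $E$-invariant Hyp set separates $X$ from $Y$.
\end{fact}

\begin{fact}\label{cat}
If $X\subseteq 2^\omega$ is Hyp and comeagre, then there are a Hyp real $x_0$ and a Hyp partition of $\omega$ into finite intervals $I_k$ such that $X$ contains every real agreeing with $x_0$ on infinitely many $I_k$.
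\end{fact}

Indeed, by \cite{Ke}, $X$ contains the intersection of a sequence of dense open sets coded by a Hyp real. Choose $I_k$ and $x_0\restriction I_k$ successively so that agreement on $I_k$ guarantees membership in the first $k$ of these sets.

\medskip
\noindent\textbf{Equivalence relations.} It is convenient to allow any Hyp set, even $\emptyset$, as the domain of a Hyp equivalence relation. This gives a degree structure $\HH^\circ$. If the domain contains a Hyp real, we can add the complement of the domain to the class of that real without changing the degree. Hence $\HH=\{G\in\HH^\circ:G\geq{=_1}\}$.

We use $\oplus$ for disjoint unions of equivalence relations, and $\omega E$ for the disjoint union of $\omega$ copies of $E$. For a Hyp set $A$, the relation $E\cdot A$ on $\dom(E)\times A$ compares first coordinates by $E$.

\medskip
\noindent\textbf{The lattice $\LL$.} A real $z$ \emph{solves} a set $A$ if $A$ has an element $\leq_h z$. A set is \emph{solvable} if it has a Hyp element. For Hyp sets $A,B$ we write $A\to B$ if a Hyp function maps $A$ into $B$. By selection, this holds exactly when every element of $A$ solves $B$.

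Let $\LL$ be the partial order of degrees under $\to$. For a Hyp sequence $(A_n)$, a real solves $\bigsqcup_nA_n$ iff it solves some $A_n$, and it solves $\prod_nA_n$ iff it solves every $A_n$. In particular $\LL$ is a distributive lattice, with join $\sqcup$ and meet $\times$.

\medskip
\noindent\textbf{Coding arithmetic.} By Fact~\ref{basic}, both $\leq$ and $\to$ are $\Pi^1_1$ in the codes. Thus $\HH$, $\LL$ and their intervals have presentations recursive in $O$, and their theories are one-one reducible to $O^{(\omega)}$. Put $\NN=(\omega,+,\times,O)$. The theory of $\NN$ is recursively isomorphic to $O^{(\omega)}$. By padding and Myhill's theorem, Theorem B will follow if we many-one reduce the theory of $\NN$ to each of the theories in question.

Fix a recursive undirected graph $\Gamma$ on $\omega$ in which $(\omega,+,\times)$ is definable without parameters, with the vertex $2n$ representing $n$ (see \cite[\S5.5]{Ho}). Put $W=\{2n:n\in O\}$. Then fixed formulas define $\NN$ in the marked graph $(\Gamma,W)$.

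Fix also a recursive relation $\lhd$ on $\omega$ whose well-founded part is $O$. It exists because the well-founded part of the disjoint union of all primitive recursive trees is recursively isomorphic to $O$. A set is \emph{inductive} if it contains every number all of whose $\lhd$-predecessors it contains. So $O$ is the least inductive subset of $\omega$.

A \emph{candidate} is a model $M$ of the finitely axiomatized theory $\mathrm{PA}^-$, together with a subset $O^M$ which is inductive in the sense of $M$. If $M$ is standard, then $O^M\supseteq O$. Suppose that some formulas with parameters define a marked graph in a partial order. The parameters \emph{code a candidate} if the fixed formulas above define a candidate in this marked graph. This is a first-order condition on the parameters.

\section{The basic tool: self-referential $\Pi^0_1$ sets}

\begin{lemma}\label{switch}
From indices of $\Pi^1_1$ sets $\mathrm{On},\mathrm{Off}\subseteq\omega\times\baire$ one can compute an index of a family $S_i(z)\subseteq\baire$, with ``$a\in S_i(z)$'' a $\Pi^0_1$ relation, such that:
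\begin{enumerate}[\rm(1)]
\item if $(i,z)\in\mathrm{On}\setminus\mathrm{Off}$, then $z$ solves $S_i(z)$;
\item if $(i,z)\in\mathrm{Off}\setminus\mathrm{On}$, then $S_i(z)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take nonempty trees $T,U$, uniformly recursive in $(i,z)$, such that $T$ is well-founded iff $(i,z)\in\mathrm{On}$, and $U$ is well-founded iff $(i,z)\in\mathrm{Off}$. Let $S_i(z)$ be the set of \emph{tree maps} from $T$ to $U$, that is, maps preserving length and inclusion. Then (2) is clear.

Suppose $T$ is well-founded and $U$ is not. Give rank $\infty$ to the nodes on infinite branches, and write $T_s$, $U_t$ for the trees above $s\in T$, $t\in U$. The inequality $\operatorname{rk}(s)\leq\operatorname{rk}(t)$ holds iff there is a tree map from $T_s$ to $U_t$. It fails iff there is a tree map from $U_t$ to $T_{s'}$ for some immediate successor $s'$ of $s$. It is therefore $\Delta^1_1(z)$. Send the root to the root, and send each immediate successor $s'$ of $s$ to the least immediate successor of the image of $s$ that has rank at least $\operatorname{rk}(s')$. This is a tree map $\leq_h z$.
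\end{proof}

We call the sets $S_i(z)$ \emph{switches}, and speak of turning them on and off. When no parameter $z$ is needed we take it to be recursive and omit it. By the recursion theorem, \emph{the definitions of $\mathrm{On}$ and $\mathrm{Off}$ may refer to an index of the resulting switches}.

In each application we use this index to specify a $\Pi^1_1$ set of numbers, called \emph{events}. A switch is turned on or off if there is an event with a certain property. The property will be $\Delta^1_1$ in terms of that event and the earlier ones. By Fact~\ref{order}, such instructions are $\Pi^1_1$.

\begin{lemma}\label{avoid}
Let $\Phi_0,\dots,\Phi_m$ be $\Pi^1_1$ properties of (indices of) uniformly $\Pi^0_1$ sequences $(S_i)$, and let $Z_0,\dots,Z_m\subseteq\omega$ be finite. Suppose $\Phi_k$ fails whenever $S_i$ is solvable for $i\in Z_k$ and empty for $i\notin Z_k$. Then there is a sequence for which all the $\Phi_k$ fail.
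\end{lemma}

\begin{proof}
The events are the $k$ such that $\Phi_k$ holds of the switches $(S_i)$. If there is a first event $k$, turn $S_i$ on for $i\in Z_k$ and off for $i\notin Z_k$. This would make $\Phi_k$ fail, so there is no event.
\end{proof}

\begin{thm}\label{tool}
Let $\sqsubseteq$ be a relation between Hyp sets which is $\Pi^1_1$ in the codes, and suppose $A\not\sqsubseteq\emptyset$ for all solvable $A$. For every $\Pi^1_1$ preorder $\preceq$ on $\omega$ there are uniformly $\Pi^0_1$ sets $B_i$ such that
\[
i\preceq j\implies B_i\to B_j,\qquad\qquad i\not\preceq j\implies B_i\not\sqsubseteq B_j.
\]
\end{thm}

\begin{proof}
We use switches $S_i$ and $S_{i,j}$. Let $B_j$ be the disjoint union of the sets
\[
S_{i_0}\times S_{i_0,i_1}\times\cdots\times S_{i_{m-1},i_m}
\]
over all sequences $(i_0,\dots,i_m)$ with $m\geq0$ and $i_m=j$.

The events are $(i,j,+)$ for $i\preceq j$, and $(i,j,-)$ for $B_i\sqsubseteq B_j$. An event $(i,j,-)$ is \emph{premature} if there is no sequence $i=i_0,\dots,i_m=j$, with $m\geq0$, such that every $(i_l,i_{l+1},+)$ is an earlier event. The instructions are as follows.
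\begin{itemize}
\item Turn $S_{k,l}$ on if $(k,l,+)$ is an event and no premature event precedes it.
\item If there is a first premature event $(i,j,-)$, turn $S_i$ on and all other $S_k$ off. Also turn off each $S_{k,l}$ for which $(k,l,+)$ is not an earlier event.
\end{itemize}
No switch is turned both on and off. If $(i,j,-)$ were the first premature event, then $B_i$ would be solvable and $B_j$ empty, contradicting $B_i\sqsubseteq B_j$. So no event is premature, and $B_i\sqsubseteq B_j$ implies $i\preceq j$. If $i\preceq j$, then $S_{i,j}$ is on, and appending a Hyp element of $S_{i,j}$ maps $B_i$ into $B_j$.
\end{proof}

Taking $\sqsubseteq$ to be $\to$ gives $(*)$.

\section{Arbitrary intervals}

Let $f$ be a Hyp reduction of $E$ to $F$. For a Hyp set $A$, let $G_A$ be the equivalence relation on $\dom(E)\sqcup(\dom(F)\times A)$ obtained by pulling $F$ back along the map
\[
x\mapsto f(x),\qquad (y,a)\mapsto y.
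\]
Write $\leq_z$ for reducibility by a $\Delta^1_1(z)$ function. The following properties are immediate:
\begin{enumerate}[(a)]
\item $G_A$ is Hyp uniformly in $A$, and $E=G_\emptyset\leq G_A\leq F$;
\item if $A\to B$, then $G_A\leq G_B$;
\item if $z$ solves $A$, then $F\leq_z G_A$.
\end{enumerate}

\begin{proof}[Proof of Theorem A]
The preorder induced on a Hyp sequence is $\Pi^1_1$, since $\leq$ is $\Pi^1_1$ in the codes.

Conversely, let $\preceq$ be $\Pi^1_1$. Adjoin a new element strictly below everything and a new element strictly above everything. Let $A\sqsubseteq B$ mean $G_A\leq G_B$. As $F\not\leq E$, properties (a) and (c) show that Theorem~\ref{tool} applies. Put $G_i=G_{B_i}$. By (b), $i\preceq j$ iff $G_i\leq G_j$. The two new elements ensure that $E<G_i<F$ for each original $i$. In particular $B_i\neq\emptyset$, so $O$ solves $B_i$ and $F\leq_OG_i$.
\end{proof}

\begin{cor}
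Every countable partial order embeds into every nontrivial interval of $\HH$. In particular $\HH$ is dense.
\end{cor}

\begin{proof}
There is a recursive partial order into which all countable partial orders embed.
\end{proof}

\begin{cor}
If $E<K<F$ in $\HH$, then some element of $[E,F]$ is incomparable with $K$. The only degree comparable with all members of $\HH$ is $=_1$.
\end{cor}

\begin{proof}
The statement $G_A\leq K$ fails for solvable $A$, and $K\leq G_A$ fails for empty $A$. Lemma~\ref{avoid} gives an $A$ for which both fail. If $K>{=_1}$, take $E$ to be $=_1$ and $F$ to be the Friedman--Stanley jump of $K$. This is a Hyp relation above $K$ which is not even Borel reducible to $K$ \cite{FS}.
\end{proof}

It is shown in \cite{FFT} that $O$ is the optimal parameter for the two classical dichotomies. It is also optimal in Theorem A, whatever the interval.

\begin{prop}
Suppose $E\leq F$, $F\not\leq_zE$ and $O\not\leq_hz$. Then some $G\in[E,F]$ satisfies $F\leq_OG$ and $F\not\leq_zG$.
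\end{prop}

\begin{proof}
The set of indices of $\Pi^0_1$ sets $A$ with $F\leq_zG_A$ is $\Pi^1_1(z)$, and it contains only indices of nonempty sets. The set of all indices of nonempty $\Pi^0_1$ sets is $\Sigma^1_1$-complete, and hence is not $\Pi^1_1(z)$. So $F\not\leq_zG_A$ for some nonempty $A$.
\end{proof}

\section{Equivalence relations with countably many classes}

We first show that each interval in part (3) of Theorem B has a subinterval isomorphic to an interval of $\LL$. We then interpret $\NN$ in all nontrivial intervals of $\LL$, using the same formulas for each.

\subsection{Isolating one class}

\begin{prop}\label{oneclass}
If $E<F$ in $\HH$ and $F$ has countably many classes, then $[E,F]$ has a subinterval isomorphic to a nontrivial interval of $\LL$.
\end{prop}

\begin{proof}
A Hyp equivalence relation with countably many classes is Hyp-reducible to $=_\omega$ \cite[Proposition 2]{FFT}. So the classes of $F$ are the nonempty terms of a Hyp sequence of disjoint sets $F_n$. Let $E_n$ be the preimage of $F_n$ under a fixed reduction of $E$ to $F$. Call a Hyp set $A$ \emph{movable} if there is a Hyp sequence of distinct numbers $m_k$ with
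\[
A\to E_{m_0}\to E_{m_1}\to\cdots.
\]
This property is $\Pi^1_1$ in the codes and is closed downwards in $\LL$.

\begin{claim}
There is an $n$ such that $F_n\not\to E_n$ and $F_n$ is not movable.
\end{claim}

Suppose not. Selection gives a Hyp set $N$ such that $F_n\to E_n$ for $n\notin N$, and a Hyp array of sequences witnessing that $F_n$ is movable for $n\in N$. Let $N'$ consist of $N$ and all terms of these sequences. To each $n\in N'$ we can attach, uniformly, an infinite Hyp set of numbers $m\in N'$ with $F_n\to E_m$. For $n\in N$ use its own sequence. For $n\in N'\setminus N$ use the part after $n$ of a sequence in which $n$ occurs.

Go through $N'$ in increasing order, letting $\pi(n)$ be the least unused number attached to $n$. Let $\pi$ be the identity outside $N'$. Then $\pi$ is a Hyp injection and $F_n\to E_{\pi(n)}$ for all $n$. By selection $F\leq E$. This contradiction proves the claim.

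\medskip
Fix such an $n$. By Lemma~\ref{avoid} there is a set $S$ such that $C_0=E_n\sqcup(F_n\times S)$ is not movable and $F_n\not\to C_0$. Apply Theorem~\ref{tool} to the usual order of $\omega$, with $A\sqsubseteq B$ meaning $F_n\times A\to C_0\sqcup(F_n\times B)$. The sets $D_i=C_0\sqcup(F_n\times B_i)$ form a strictly increasing Hyp sequence in the interval $[C_0,F_n]$ of $\LL$.

If each $[D_{2k},D_{2k+1}]$ contained some $E_m$, then selection would show that $C_0$ is movable. So one of these intervals, say $[C,D]$, contains no $E_m$. The set $C$ is not movable. It is nonempty because $E_n\to C$ and $E_n\notin[C,D]$.

Let $E'$ be the restriction of $E$ to the complement of $E_n$. For $A\in[C,D]$ let $E^A$ be $E'$ together with one new class, a copy of $A$. Then $E\leq E^C\leq E^A\leq E^D\leq F$.

\begin{claim}
Every Hyp reduction $h$ of $E^C$ to $E^D$ maps $C$ into $D$.
\end{claim}

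Otherwise $h$ maps $C$ into a class $E_{m_0}$ of $E'$. Iterate $h$ for as long as the images remain in $\dom(E')$. If they reach $D$, then $C\to E_{m_0}\to D$, contrary to the choice of $[C,D]$. If they never do, we obtain $C\to E_{m_0}\to E_{m_1}\to\cdots$. The $m_k$ are distinct because $h$ is injective on classes, and the sequence $(m_k)$ is Hyp because its graph is $\Sigma^1_1$. So $C$ is movable. This contradiction proves the claim.

\medskip
Suppose now that $u$ reduces $E^C$ to $G$ and $v$ reduces $G$ to $E^D$. By the claim, $A=v^{-1}[D]$ is the $G$-class containing $u[C]$. Thus $A\in[C,D]$, and $u$ and $v$ show that the rest of $G$ is bireducible with $E'$. Hence $G\equiv E^A$.

Finally, a reduction of $E^A$ to $E^B$ must map $A$ into $B$, as we see by composing it with the obvious reductions $E^C\leq E^A$ and $E^B\leq E^D$. So $A\mapsto E^A$ is an isomorphism of $[C,D]$ onto $[E^C,E^D]$.
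\end{proof}

\subsection{Definable ideals}

Fix $C<D$ in $\LL$, and let $\BB=\BB(C,D)$ be the Boolean algebra of complemented elements of $[C,D]$. A real is \emph{live} if it does not solve $C$. A Hyp set $X\subseteq D$ is \emph{null} if $X\to C$, and it \emph{splits} if $X\times(D\setminus X)\to C$. We will use the following observation repeatedly:
\begin{equation}\label{live}
\parbox{0.8\textwidth}{If $z$ is live and $X$ splits, then the elements of $D$ that are $\leq_hz$ lie either all inside $X$ or all outside $X$.}
\end{equation}

The splitting sets are closed under complements in $D$ and under unions of Hyp sequences. By \eqref{live}, $X\mapsto C\sqcup X$ is a Boolean homomorphism from the splitting sets to $\BB$. Its kernel consists of the null splitting sets. It is also onto. Indeed, if $A,A'$ are complementary in $[C,D]$, selection gives a Hyp set $X\subseteq D$ with $X\to A$ and $D\setminus X\to A'$. Then $X$ splits and $A$ is equivalent to $C\sqcup X$.

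We therefore represent elements of $\BB$ by codes of splitting sets. The set of these codes and the order of $\BB$ are $\Pi^1_1$, and the Boolean operations are recursive in the codes.

\begin{defn}
An ideal of $\BB$ has \emph{level $0$} if its set of codes is $\Pi^1_1$ and it is closed under unions of Hyp sequences. It has \emph{level $k+1$} if its set of codes is r.e.\ in the $k$-th Turing jump $O^{(k)}$.
\end{defn}

The next two lemmas are analogous to constructions of partially conservative sentences of arithmetic; compare \cite{Gu,Sh}.

\begin{lemma}\label{exact}
If $I$ has level $0$, then $I=\{X\in\BB:X\to A\}$ for some $A\in[C,D]$.
\end{lemma}

\begin{proof}
We use switches $S(z)$ and put
\[
A=C\sqcup\{(z,a):z\in D,\ a\in S(z)\}.
\]
The events are $(X,+)$ for $X\in I$, and $(X,-)$ for splitting $X$ with $X\to A$. If there is a first event whose set contains $z$, turn $S(z)$ on if its sign is $+$ and off if its sign is $-$.

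It suffices to show, by induction on events, that the set $X$ of each event satisfies both $X\in I$ and $X\to A$. Let $Y$ be the union of the sets of the earlier events. This is the union of a Hyp sequence, so $Y\in I$ and $Y\to A$.

If the sign is $+$, then $X\in I$. Every $z\in X\setminus Y$ solves $A$ because $S(z)$ is on. Hence $X\to A$.

If the sign is $-$, then $X\to A$. Suppose $z\in X\setminus Y$ were live. By \eqref{live}, each $z'\in D$ with $z'\leq_hz$ lies in $X\setminus Y$, so $S(z')=\emptyset$. Then $z$ does not solve $A$, a contradiction. Hence $X\setminus Y$ is null and $X\in I$.
\end{proof}

If $[C',D']$ is a subinterval of $[C,D]$, then $X\mapsto X'=(X\wedge D')\vee C'$ is a Boolean homomorphism from $\BB$ to $\BB'=\BB(C',D')$.

\begin{lemma}\label{part}
There are a subinterval $[C',D']$ and a Hyp sequence of pairwise disjoint elements $A_n\in\BB'$ such that $X'\wedge A_n\neq0$ for all $n$ and all nonzero $X\in\BB$.
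\end{lemma}

\begin{proof}
We use switches $S_n(z)$ and put
\[
A_n=\{(n,z,a):z\in D,\ a\in S_n(z)\},
\]
\[
D'=C\sqcup\bigcup_nA_n,\qquad C'=C\sqcup\bigsqcup_{n\neq m}A_n\times A_m.
\]
Then $C\to C'\to D'\to D$, and the $A_n$ are disjoint subsets of $D'$ which split with respect to $C'$. By \eqref{live}, $X'\wedge A_n$ is represented by $A_n^X=\{(n,z,a)\in A_n:z\in X\}$.

The events are the pairs $(X,n)$ such that $X$ is a splitting subset of $D$ and $A_n^X\to C'$. If $(X,n)$ is the first event with $z\in X$, turn $S_n(z)$ on and all other $S_m(z)$ off.

Suppose $(X,n)$ is the first event for which $X$ is not null, and take a live $z\in X$. Every $z'\in D$ with $z'\leq_hz$ is live and lies in $X$. So $(X,n)$ is the first event whose set contains $z'$. It follows that $z$ solves $A_n^X$ and solves no $A_m$ with $m\neq n$. Thus $z$ does not solve $C'$, contradicting $A_n^X\to C'$.
\end{proof}

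\begin{thm}\label{ideals}
For each $k$ there is a formula $\varphi_k$ in the language of partial orders such that, for all $C<D$ in $\LL$, every ideal of $\BB(C,D)$ of level $k$ is defined in $[C,D]$ by $\varphi_k$ with suitable parameters.
\end{thm}

\begin{proof}
Lemma~\ref{exact} is the case $k=0$. Assume the theorem for $k$, and let $I$ have level $k+1$. Take $\BB'$ and $(A_n)$ from Lemma~\ref{part}. For Hyp $N\subseteq O$ put $A_N=\bigcup_{n\in N}A_n$. Let $J_0$ be the ideal of $\BB'$ generated by these sets. By Fact~\ref{basic} it has level $0$.

Below we choose elements $X_n\in\BB$, for $n\in O$, with the following properties.
\begin{enumerate}[(i)]
\item If $X\in I$, then $X\leq X_n$ for all $n\in O$ outside some Hyp subset of $O$.
\item Outside each Hyp subset of $O$ there is an $n\in O$ with $X_n\in I$.
\item The ideal $J=\{Y\in J_0:(\forall n\in O)\ Y\wedge A_n\leq X_n'\}$ has level $k$.
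\end{enumerate}
Granting this, we claim that
\begin{equation}\label{def}
X\in I\iff(\exists R\in J_0)(\forall Y\in J_0)\,(Y\leq X'\setminus R\implies Y\in J).
\end{equation}
If $X\in I$, take $R=A_N$, where $N$ is given by (i). Conversely, suppose $R\leq A_N$ witnesses the right side. By (ii) choose $n\in O\setminus N$ with $X_n\in I$. Taking $Y=X'\wedge A_n$ gives $(X\setminus X_n)'\wedge A_n=0$. Lemma~\ref{part} yields $X\leq X_n$, so $X\in I$. This proves \eqref{def}.

Since $\varphi_0$ and $\varphi_k$ define $J_0$ and $J$ in $[C',D']$, \eqref{def} provides $\varphi_{k+1}$.

It remains to choose the $X_n$. Fix a program that lists the codes of members of $I$ when given the oracle $O^{(k)}$. As usual, in $s$ steps it queries only numbers below $s$. Note that for $Y\leq A_N$, the condition in (iii) need only be checked for $n\in N$.

\medskip
\noindent\emph{Case $k=0$.} We may assume that before listing a code, the program confirms by a positive oracle answer that it codes a splitting set. It then lists only splitting sets whenever its oracle is a subset of $O$. For $n\in O$, let $X_n$ be the join of the elements listed in $n$ steps when the oracle is the set of predecessors of $n$ in $O$.

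A code for $X_n$ is obtained in a uniformly $\Delta^1_1$ way from $n\in O$. So $J$ is $\Pi^1_1$. It is clearly closed under unions of Hyp sequences, which gives (iii).

Suppose $X$ is listed in $s$ steps with oracle $O$. Then $X\leq X_n$ whenever $n\geq s$ and all members of $O\cap[0,s)$ precede $n$. This gives (i).

For (ii), let $N\subseteq O$ be Hyp, and choose $b\in O$ preceded by all members of $N$. Let $n$ be the numerically least member of $O$ that does not precede $b$. Then $n\notin N$, and all members of $O\cap[0,n)$ precede $n$. So the computation defining $X_n$ receives correct answers, and $X_n\in I$.

\medskip
\noindent\emph{Case $k\geq1$.} Put $Z=O^{(k-1)}$, and let $(b_s)$ be a $Z$-recursive one-one enumeration of $O^{(k)}$. Let $Y_s$ be the join of the elements of $\BB$ listed in $b_s$ steps with oracle $\{b_t:t<s\}$, discarding numbers that do not code splitting sets. This sequence is recursive in $Z$. Each $X\in I$ lies below all but finitely many $Y_s$. Also $Y_s\in I$ at each of the infinitely many $s$ such that $b_t>b_s$ for all $t>s$.

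Choose an $O$-recursive sequence $(n_s)$ which is increasing and cofinal in the well-ordering of $O$. Put $X_{n_s}=Y_s$, and put $X_n=1$ for all other $n\in O$. By Fact~\ref{order}, a Hyp set $N\subseteq O$ contains only finitely many $n_s$. Properties (i) and (ii) follow. From a code for $N$, the oracle $O$ can find an $s$ such that all of $N$ precedes $n_s$. Hence $J$ is r.e.\ in $Z$, which is (iii).
\end{proof}

\subsection{Interpreting arithmetic}

We code $\Gamma$ by means of a Boolean algebra with a distinguished subalgebra, in the spirit of \cite{BM}.

\begin{thm}\label{lattice}
There is a recursive map $\sigma\mapsto\sigma^\#$ on sentences such that, for all $C<D$ in $\LL$, $\NN\models\sigma$ iff $[C,D]\models\sigma^\#$.
\end{thm}

\begin{proof}
\emph{The coding scheme.} The parameters specify nontrivial intervals
\[
[C_1,D_1]\subseteq[C_0,D_0]\subseteq[C,D],
\]
with Boolean algebras $\BB_1$ and $\BB_0$, and three ideals $I_V,I_Q,I_W$ of $\BB_1$ defined by $\varphi_4$.

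For an ideal $I$, each atom of $\BB_1/I$ determines an ultrafilter on $\BB_1$. Call these ultrafilters the \emph{$I$-points}. If $I$ is definable, we can quantify over $I$-points through representatives of the atoms. The \emph{trace} of an ultrafilter on $\BB_1$ is its preimage in $\BB_0$.

The vertices of the coded graph are the $I_V$-points. A vertex is marked if it is disjoint from $I_W$. Distinct vertices $p,p'$ are adjacent if for all $X\in p$ and $Y\in p'$ there are $I_Q$-points $q\ni X$ and $q'\ni Y$ with the same trace. All of this is first-order.

\medskip
\noindent\emph{Some parameters code $(\Gamma,W)$.} Apply Lemma~\ref{part} to obtain $\BB_0$ with a Hyp sequence of disjoint nonzero elements $T_j$. Apply it again to obtain $\BB_1$ and $(A_n)$. Choose ultrafilters $u_j\ni T_j$ on $\BB_0$. By Lemma~\ref{part}, there are ultrafilters $q_{j,n}\ni A_n$ on $\BB_1$ with trace $u_j$. These choices can be made uniformly recursively in $O$.

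View $(q_{j,n})_{n\in\omega}$, for each $j$, as a point of Cantor space. The leftmost accumulation point of this sequence is recursive in $O''$, and so is a subsequence converging to it. After passing to the subsequence, $q_{j,n}$ converges as $j\to\infty$ to an ultrafilter $p_n\ni A_n$, for every $n$.

Let $(e_j)$ recursively list the edges of $\Gamma$, each infinitely often. For a set $Q$ of ultrafilters, let $I(Q)$ be the ideal of elements that belong to no member of $Q$. Put
\[
I_V=I(\{p_n:n\in\omega\}),\quad I_Q=I(\{q_{j,n}:n\in e_j\}),\quad I_W=I(\{p_n:n\in W\}).
\]
These ideals are recursive in $O'''$, so they have level $4$.

The element $A_n$ isolates $p_n$ in the first family, and $T_j'\wedge A_n$ isolates $q_{j,n}$ in the second. Hence the $I_V$-points and the $I_Q$-points are exactly the members of these two families. The vertex $p_n$ is marked iff $n\in W$. If $\{n,m\}$ is an edge, convergence shows that $p_n$ and $p_m$ are adjacent. Conversely, if they are adjacent, taking $X=A_n$ and $Y=A_m$ gives a $j$ with $e_j=\{n,m\}$.

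\medskip
\noindent\emph{Recognizing $\NN$.} Now consider arbitrary parameters that code a candidate $M$. There is an $r$, depending only on our formulas, such that $I_V$ and the presentation of $M$ are recursive in $O^{(r)}$.

Suppose $Z\subseteq M$ has a set of representatives r.e.\ in $O^{(r)}$. The ideal generated by $I_V$ and these representatives has level $r+1$. A point of $M$ meets this ideal iff it belongs to $Z$. By Theorem~\ref{ideals}, $Z$ therefore has the form
\begin{equation}\label{sets}
\{p\in M:\text{some element of $p$ satisfies $\varphi_{r+1}$ in }[C_1,D_1]\}
\end{equation}
for suitable parameters. This applies to the standard part of $M$ and, if $M$ is standard, to the copy of $O$ in $M$.

Consequently $M\cong\NN$ iff every set $Z$ of the form \eqref{sets} has these two properties:
\begin{itemize}
\item if $Z$ contains $0$ and is closed under successor, then $Z=M$;
\item if $Z$ is inductive, then $O^M\subseteq Z$.
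\end{itemize}
This condition is first-order. Let $\sigma^\#$ say that some parameters code a candidate satisfying both the condition and $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem B(3)]
Let $\sigma^*$ say that every nontrivial interval has a nontrivial subinterval satisfying $\sigma^\#$. Every element of $[E,F]$ has countably many classes. So if $\NN\models\sigma$, then $[E,F]\models\sigma^*$ by Proposition~\ref{oneclass} and Theorem~\ref{lattice}.

Conversely, suppose $[E,F]\models\sigma^*$. Applying $\sigma^*$ to the subinterval given by Proposition~\ref{oneclass}, we find a nontrivial interval of $\LL$ satisfying $\sigma^\#$. Hence $\NN\models\sigma$.
\end{proof}

\section{The whole structure and the classical chain}

\subsection{Indivisible relations}

\begin{defn}
A Hyp equivalence relation $P$ is \emph{indivisible} if $P\oplus P\leq P$ and, whenever $P\leq G_0\oplus G_1$, we have $P\leq G_0$ or $P\leq G_1$.
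\end{defn}

Note that $P\oplus P\leq P$ implies $\omega P\leq P$. Indeed, if $h_0,h_1$ are the two halves of a reduction, we can use $h_1^n\circ h_0$ on the $n$-th copy.

\begin{lemma}\label{cofinal}
The relations $\eqR$ and $E_0$ are indivisible. Every Hyp equivalence relation reduces to an indivisible one.
\end{lemma}

\begin{proof}
Both relations clearly satisfy $P\oplus P\leq P$. Both reduce to their restrictions to any comeagre Hyp set: with the notation of Fact~\ref{cat}, code $y$ by changing the first bit of $x_0\restriction I_{2k+1}$ to $y(k)$. One of two complementary $E_0$-invariant Hyp sets is comeagre. One of any two complementary Hyp sets is comeagre in a basic open set, and for equality we can work inside that set. This proves the first assertion.

For the second we pass to a coset relation, as in the cofinality results of \cite{Ro}. Let $G$ be given. After embedding its domain in $2^\omega$ and extending by equality, we may assume $\dom(G)=2^\omega$. Put $T=\bigcup_n\omega^n\times2^n$. For $a\in\baire$ and $y\in2^\omega$, let
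\[
b(a,y)=\{(a\restriction n,y\restriction n):n\in\omega\}.
\]
In the group $(\mathcal P(T),\triangle)$, let $H$ be generated by the finite sets and the sets $b(a,y)\mathbin\triangle b(a,y')$ with $yGy'$.

Distinct branches are almost disjoint. Hence $x\in H$ iff $x$ differs finitely from the union of a finite set of branches that can be partitioned into pairs $\{b(a,y),b(a,y')\}$ with $yGy'$. Such branches are recursive in $x$. So $H$ and its coset relation $G^*$ are Hyp, uniformly in $G$.

We claim that if $\mathcal P(T)$ is partitioned into two $G^*$-invariant Hyp sets, then $G$ reduces to the restriction of $G^*$ to one of them. By the topological zero-one law, one part $X$ is comeagre. Identify $T$ with $\omega$ and take $x_0,(I_k)$ from Fact~\ref{cat}. Define a Hyp real $a$ as follows. Given $a\restriction n$, choose a new interval $I_{k_n}$ containing no node whose first coordinate is an initial segment of $a\restriction n$. Then choose $a(n)$ so that no node of $I_{k_n}$ has first coordinate extending $a\restriction(n+1)$. Every $b(a,y)$ misses every $I_{k_n}$. Thus $y\mapsto x_0\mathbin\triangle b(a,y)$ reduces $G$ to $G^*\restriction X$, proving the claim. In particular $G\leq G^*$.

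Now put $P_0=G$, $P_{n+1}=P_n^*$ and $P=\bigoplus_nP_n$. The $P_n$ form an increasing Hyp sequence. By selection, $P\leq\bigoplus_{n\in N}P_n$ for every infinite Hyp set $N$. So $P\oplus P\leq P$.

Suppose $P\leq G_0\oplus G_1$, and let $Y_i$ be the preimage of the $i$-th summand. By the claim and selection, there is a Hyp function $i(n)$ with $P_n\leq P_{n+1}\restriction Y_{i(n)}$. It takes some value $i$ infinitely often. Then $P\leq P\restriction Y_i\leq G_i$.
\end{proof}

The remainder of Theorem B will follow from the next result.

\begin{thm}\label{upper}
Let $\II$ be either $\HH^\circ$, with least element $E=\emptyset$, or an interval $[E,F]$ of $\HH^\circ$ such that $E<F$, $F$ is indivisible, and
\begin{equation}\label{abs}
E\oplus G\leq G\quad\text{for all }G\in\II.
\end{equation}
Then the theory of $\II$ is recursively isomorphic to $O^{(\omega)}$.
\end{thm}

\subsection{Definable antichains and comparison maps}

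Fix $\II$ as in Theorem~\ref{upper}. In both cases \eqref{abs} holds, and so $\omega E\leq E$. Also, every finite subset of $\II$ lies below an indivisible $P\in\II$ with $P>E$.

Fix such a $P$ for now. The interval $[E,P]$ is closed under disjoint unions of Hyp sequences. For a Hyp set $A$ put
\[
p(A)=E\oplus(P\cdot A)\in[E,P].
\]
Then $\omega p(A)\leq p(A)$. By \eqref{abs}, for $G\in\II$ we have $p(A)\leq G$ iff $P\cdot A\leq G$. Call $x\in[E,P]$ \emph{prime} if any two elements of $[E,P]$ that are not above $x$ have a common upper bound in $[E,P]$ that is not above $x$.

\begin{lemma}\label{primes}
Let $A$ and $B$ be Hyp sets.
\begin{enumerate}[\rm(1)]
\item $P\cdot A$ is indivisible, and $p(A)$ is prime.
\item $p(A)\oplus p(B)$ is the least upper bound of $p(A)$ and $p(B)$ in $\II$.
\item If $G,K\in\HH^\circ$, $G\leq K$ and $G\leq p(A)$, then $G\leq E\oplus(K\cdot A)$.
\end{enumerate}
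\end{lemma}

\begin{proof}
(1) Clearly two copies of $P\cdot A$ reduce to $P\cdot A$. Suppose $A\neq\emptyset$ and $P\cdot A\leq G_0\oplus G_1$. The summand receiving $(y,a)$ depends only on the $P$-class of $y$. This partitions $\dom(P)$ into two invariant $\Sigma^1_1$ sets, which are therefore Hyp. Since $P$ reduces to its restriction to one of them, $P\cdot A$ reduces to $G_0$ or $G_1$. The case $A=\emptyset$ is trivial. Primeness follows by using the disjoint union as the upper bound.

(2) Let $G$ be an upper bound. Two copies of $P\cdot A$ reduce to $G$. By Fact~\ref{sep}, $G\equiv G_0\oplus G_1$ with $P\cdot A$ reducible to both summands. By (1), $P\cdot B$ reduces to one of them. So $(P\cdot A)\oplus(P\cdot B)\leq G$, and \eqref{abs} finishes the proof.

(3) We have $G\equiv G_0\oplus G_1$ with $G_0\leq E$ and $\dom(G_1)\to A$. Pairing a reduction of $G_1$ to $K$ with a map into $A$ gives $G_1\leq K\cdot A$.
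\end{proof}

For a nonempty finite or infinite Hyp sequence $(A_i)$, write $A_i^-=\bigsqcup_{j\neq i}A_j$. Call the sequence \emph{independent} if $p(A_i)\not\leq p(A_i^-)$ for all $i$. Let $\delta(x;P,U,V)$ be the first-order formula saying that $x$ is maximal among the primes of $[E,P]$ that are below $U$ and not below $V$.

\begin{lemma}\label{anti}
If $(A_i)$ is independent, then the $p(A_i)$ are pairwise incomparable, and for suitable $U,V$ they are exactly the solutions of $\delta(x;P,U,V)$.
\end{lemma}

\begin{proof}
Incomparability is immediate. Put
\[
U=\bigoplus_ip(A_i),\qquad V=p\Bigl(\bigsqcup_iA_i\times A_i^-\Bigr).
\]
For every $i$ we have $V\leq p(A_i^-)$. So $p(A_i)$ is a prime below $U$ and not below $V$.

It suffices to show that a prime $x\leq U$ which is below no $p(A_i)$ is below $V$. For each $i$ we have $U\leq p(A_i)\oplus p(A_i^-)$. By primeness and Lemma~\ref{primes}(2), $x\leq p(A_i^-)$. The reduction to $U$ decomposes $x$ as $\bigoplus_ix_i$, with $x_i\leq p(A_i)$. Lemma~\ref{primes}(3) gives
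\[
x_i\leq E\oplus\bigl(p(A_i^-)\cdot A_i\bigr)\leq p(A_i\times A_i^-)\leq V.
\]
By selection, $x\leq\omega V\leq V$.
\end{proof}

\begin{lemma}\label{compare}
There is a formula $\rho(x,y)$, with parameter variables, that has the following property. If $(G_i)_{i<k}$ and $(G_i')_{i<k}$ are finite antichains in $\II$, then for suitable parameters
\[
\II\models\rho(G_i,G_j')\iff i=j.
\]
\end{lemma}

\begin{proof}
Choose an indivisible $P>E$ in $\II$ above both antichains. Given sets $(A_i)_{i<k}$, put
\[
K=E\oplus\bigoplus_{j<k}(G_j\cdot A_j),\qquad K'=E\oplus\bigoplus_{j<k}(G_j'\cdot A_j).
\]
For each $i$ consider the statements
\[
p(A_i)\leq p(A_i^-),\qquad G_l\cdot A_i\leq K,\qquad G_l'\cdot A_i\leq K'\qquad(l\neq i).
\]
If $A_i$ is solvable and the other $A_j$ are empty, then by \eqref{abs} these say $P\leq E$, $G_l\leq G_i$ and $G_l'\leq G_i'$, all of which are false. By Lemma~\ref{avoid} we can choose $(A_i)$ so that the statements fail for all $i$ simultaneously. In particular $(A_i)$ is independent. Take $U,V$ from Lemma~\ref{anti}.

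By Lemma~\ref{primes}(3), every common lower bound of $G_i$ and $p(A_i)$ is below $K$. For $l\neq i$, the relation $E\oplus(G_l\cdot A_i)$ is a common lower bound of $G_l$ and $p(A_i)$ in $\II$, and it is not below $K$. The same holds for the $G_l'$ and $K'$.

So let $\rho(x,y)$ say that some solution $w$ of $\delta(w;P,U,V)$ has these two properties: all common lower bounds of $x$ and $w$ are below $K$, and all common lower bounds of $y$ and $w$ are below $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Parameters $P,U,V,U',V',K$ code a marked graph as follows. The vertices are the solutions of $\delta(x;P,U,V)$; they form an antichain for any choice of parameters. Two distinct vertices are adjacent if they lie below a common solution of $\delta(x;P,U',V')$. A vertex is marked if it is below $K$.

We first code $(\Gamma,W)$. Take symbols $v_i,v_i^-$ for the vertices, $e_t,e_t^-$ for the edges, and one more symbol $w$. Consider the $\Pi^1_1$ preorder generated by
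\[
v_j\preceq v_i^-\ (j\neq i),\qquad e_s\preceq e_t^-\ (s\neq t),\qquad v_i\preceq e_t\ (i\in t),\qquad v_i\preceq w\ (i\in W).
\]
Fix an indivisible $P>E$ in $\II$, and apply Theorem~\ref{tool} with $A\sqsubseteq B$ meaning $p(A)\leq p(B)$. Since $\bigsqcup_{j\neq i}B_{v_j}\to B_{v_i^-}$ and $v_i\not\preceq v_i^-$, the sequence $(B_{v_i})$ is independent. Likewise $(B_{e_t})$ is independent. The parameters given by Lemma~\ref{anti} for these two sequences, together with $K=p(B_w)$, code $(\Gamma,W)$.

Next let $M,M'$ be coded candidates. Say that $a\in M$ \emph{matches} $b\in M'$ if, for some parameters, the restriction of $\rho$ to $[0,a]^M\times[0,b]^{M'}$ is an order isomorphism between these two segments. By Lemma~\ref{compare}, a standard element of $M$ matches precisely the corresponding standard element of $M'$. A nonstandard element matches no standard element.

We have seen that some coded candidate is isomorphic to $\NN$. Hence $M$ is standard iff, for every coded candidate $M'$, each element of $M$ matches an element of $M'$. Moreover, a standard $M$ is isomorphic to $\NN$ iff, for every standard coded candidate $M'$, each element of $O^M$ matches an element of $O^{M'}$.

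Both conditions are first-order. Thus $\NN\models\sigma$ iff $\II$ satisfies the sentence saying that some coded candidate meets both conditions and satisfies $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem B(1) and (2)]
We claim that $G\mapsto{=_1}\oplus G$ is an isomorphism of $\HH^\circ$ onto $\HH$. It is onto because the class of a Hyp point is a Hyp set and can be split off. To see that it reflects order, consider a reduction of ${=_1}\oplus G$ to ${=_1}\oplus G'$. If a class of $G$ is sent to the first summand, then the first summand is sent to a class of $G'$ with a Hyp point. Redirecting the former class to that point gives $G\leq G'$. This proves the claim, and Theorem~\ref{upper} gives (1).

For (2), by part (3) we may assume that $F$ is $\eqR$ or $E_0$. These are indivisible by Lemma~\ref{cofinal}. If $E$ is $=_n$ with $n$ finite, then ${=_n}\oplus F\equiv F$. Applying the claim $n$ times gives $[{=_n},F]\cong[\emptyset,F]$, so Theorem~\ref{upper} applies.

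Otherwise $E$ is equality on $\omega$ or on $\mathcal P(\omega)$, and we need only verify \eqref{abs}. Let $f$ reduce $E$ to $G$, and put $Y=\{y:(\exists x)\,f(x)Gy\}$. The witness $x$ is unique, so $x\leq_hy$. By Fact~\ref{basic}, $Y$ is Hyp and $G\restriction Y\equiv E$. Hence $G\equiv E\oplus G'$ for some $G'$. Since $E\oplus E\leq E$, we get $E\oplus G\leq G$.
\end{proof}

Our methods do not address the remaining question of \cite{FFT}, which asks whether Borel reducibility to $E_0$ implies Hyp reducibility to $E_0$. They also leave the following open.

\begin{quest}
Is the theory of every nontrivial interval of $\HH$ recursively isomorphic to $O^{(\omega)}$? Is it at least undecidable?
\end{quest}

\begin{quest}
Does every nontrivial interval of $\HH$ have a nontrivial subinterval that is a lattice?
\end{quest}

\end{document}
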